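\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cond}{cond}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tO}{\widetilde{O}}
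\newcommand{\eps}{\varepsilon}

\title{Quantum relative entropy optimization\\ at the cost of semidefinite programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interior-point methods for the quantum relative entropy cone of $n\times n$ matrices have the same iteration bound as for semidefinite programming. Their iterations are far more expensive, because factoring the Hessian of the barrier takes order $n^6$ operations. We show that the inverse Hessian can be applied to high accuracy in $\tO(n^3)$ operations, after a randomized setup of $\tO(n^4)$ operations. The dependence on the accuracy and on the distance to the boundary is polylogarithmic. As a consequence, a quantum relative entropy program with at least $n$ linear constraints can be solved at the cost of the standard interior-point method for a dense semidefinite program of the same size, up to logarithmic factors. The same Hessian bounds hold for Lieb's trace function, for the conditional entropy, and for a class of key rate objectives. The main ingredient is a comparison theorem: after a change of variables, these Hessians agree with an explicit coupled Lyapunov operator up to a constant or a squared logarithm.
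\end{abstract}

\section{Introduction}

The quantum relative entropy of two $n\times n$ Hermitian positive definite matrices is
\[
D(X|Y)=\tr(X\log X-X\log Y).
\]
It is jointly convex and homogeneous of degree one, so the closure $\cK$ of its epigraph is a convex cone. Many key rates, channel capacities and entanglement measures are optimal values of programs
\begin{equation}\label{eq:cp}
\min_w\ \langle c,w\rangle\quad\text{s.t.}\quad \cA w=b,\quad w=(X,Y,z)\in\cK ,
\end{equation}
or of close variants. We write $m$ for the number of equality constraints, which we take to be linearly independent.

\paragraph{Self-concordant barriers}
Fawzi and Saunderson \cite{FS23} proved that
\begin{equation}\label{eq:F}
F(X,Y,z)=-\log(z-D(X|Y))-\log\det X-\log\det Y
\end{equation}
is a self-concordant barrier for $\cK$ with the optimal parameter $2n+1$. Path-following therefore solves \eqref{eq:cp} in $O(\sqrt n\log(1/\eps))$ iterations, as for a semidefinite program of order $n$. Their aim was to avoid the cost of lifting \eqref{eq:cp} to a much larger semidefinite program \cite{FSP19}.

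\paragraph{The cost of an iteration}
An iteration applies the inverse Hessian of the barrier to each of the $m$ constraints. For the semidefinite cone the inverse Hessian is $H\mapsto XHX$, and an iteration with dense data costs $O(mn^3+m^2n^2)$. No such formula is known for \eqref{eq:F}. Solvers \cite{CKV22,KT23,HSF24b} form and factor a dense matrix of order $n^2$. This takes order $n^6$ operations, followed by order $n^4$ for each right-hand side. Conjugate gradients in exact arithmetic guarantee only $O(n^5)$ per right-hand side, or a bound that grows polynomially as the iterates approach the boundary.

He, Saunderson and Fawzi \cite{HSF24a} identify this step as the dominant cost, and reduce it on slices of $\cK$ with block or low-rank structure. Karimi and Tun\c{c}el \cite{KT23} discard the off-diagonal blocks of the Hessian as a heuristic. We know of no earlier method with a comparable guarantee at a general point of $\cK$.

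\paragraph{Contributions}
We count operations in exact arithmetic. Elementary functions and random samples have unit cost, and the spectral decomposition of an $n\times n$ Hermitian matrix costs $O(n^3)$. For an interior point $w=(X,Y,z)$ with slack $\tau=z-D(X|Y)$, put
\begin{equation}\label{eq:kappa}
\kappa(w)=\frac{\max\{\|X\|,\|Y\|,\tau\}}{\min\{\lambda_{\min}(X),\lambda_{\min}(Y),\tau\}} .
\end{equation}
The notation $\tO$ hides factors polynomial in $\log(n\kappa/(\eps\eta))$, where $\eps$ is the accuracy and $\eta$ the failure probability.

\begin{theorem}\label{thm:main}
Let $w$ be an interior point of $\cK$ and let $\eps,\eta\in(0,1/2)$. A randomized algorithm constructs, in $\tO(n^4)$ operations, a self-adjoint linear map $\cZ$ such that with probability at least $1-\eta$
\[
(1-\eps)\,[\nabla^2F(w)]^{-1}\preceq \cZ\preceq[\nabla^2F(w)]^{-1},
\]
and $\cZ$ can be applied to any vector in $\tO(n^3)$ operations.
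\end{theorem}

The quantity $\kappa$ grows only polynomially along the central path, which gives a bound for the whole method.

\begin{corollary}\label{cor:ipm}
Suppose we are given $t_0>0$ and a strictly feasible point $w_0$ of \eqref{eq:cp} at which $t_0\langle c,\cdot\rangle+F$, restricted to $\{\cA w=b\}$, has Newton decrement at most $1/10$. With probability at least $1-\eta$, a feasible $\eps$-optimal point can be computed in $O(\sqrt n\log(2+n/(t_0\eps)))$ iterations, each of cost
\[
\tO(n^4+mn^3+m^2n^2).
\]
The hidden factors are polynomial in $\log n$, $\log\kappa(w_0)$, $\log(1/\eta)$ and $\log(2+1/(t_0\eps))$.
\end{corollary}

For $m\ge n$ this is the cost of the standard method for dense semidefinite programs, up to logarithms. For $m=n$, for example, the cost of an iteration falls from $n^6$ to $\tO(n^4)$.

The next theorem treats two other families of cones. For a matrix $U$, and positive definite $X,Y$ of possibly different orders, let
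\[
Q^U_\alpha(X|Y)=\tr(X^\alpha UY^{1-\alpha}U^*),\qquad
D^U(X|Y)=\tr(U^*X\log(X)\,U)-\tr(U^*XU\log Y).
\]
The first function is concave for $\alpha\in[0,1]$ by Lieb's theorem \cite{Lie73}, and $D^I=D$.

\begin{theorem}\label{thm:other}
Theorem~\ref{thm:main} also holds for the following barriers.
\begin{itemize}
\item[(i)] The barrier $-\log(Q^I_\alpha(X|Y)-z)-\log\det X-\log\det Y$ of \cite{FS23}, for any fixed $\alpha\in(0,1)$. Here $\tau=Q_\alpha^I(X|Y)-z$.
\item[(ii)] The barrier $-\log(z-f(X))-\log\det X$ of \cite{HSF24a}, where
\[
f(X)=D\big(WXW^*\,\big|\,\cP(WXW^*)\big).
\]
Here $\cP$ is the orthogonal projection of $\CC^{n\times n}$ onto a unital subalgebra $\bigoplus_j I_{d_j}\otimes\CC^{n_j\times n_j}$, and $W$ is an isometry into $\CC^n$ with $\cP(WW^*)\succ0$. In \eqref{eq:kappa} we take $Y=\cP(WXW^*)$ and $\tau=z-f(X)$.
\end{itemize}
\end{theorem}

With one summand and $W=I$, the function in (ii) is the negative conditional entropy, up to a linear term. With all $d_j=1$ it is the key rate objective of quantum key distribution for an isometric post-processing map.

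Both theorems rest on the following description of the Hessians.

\begin{theorem}\label{thm:compare}
Let $X,Y\succ0$, let $\alpha\in(0,1)$ and put $C=X^{(2\alpha-1)/4}\,U\,Y^{-(2\alpha-1)/4}$. Define $G_1,G_2$ by
\[
G_1X^{1/2}+X^{1/2}G_1=CY^{1/2}C^*,\qquad G_2Y^{1/2}+Y^{1/2}G_2=C^*X^{1/2}C .
\]
Write Hermitian directions as $H=aX^{1/2}+X^{1/2}a$ and $V=bY^{1/2}+Y^{1/2}b$, and set
\[
E_\alpha=2\tr(G_1a^2)+2\tr(G_2b^2)-2\tr(aCbC^*).
\]
\begin{itemize}
\item[(i)] With $\beta=\min\{\alpha,1-\alpha\}$,
\[
\tan(\pi\beta/2)\,E_\alpha\ \le\ -\nabla^2Q^U_\alpha(X|Y)[H,V]\ \le\ \cot(\pi\beta/2)\,E_\alpha .
\]
\item[(ii)] Suppose $\|U\|\le1$, and $X,Y$ have order at most $n$ and eigenvalues in $[1/\kappa,1]$. Let $\Lambda\ge2$, $\alpha=1-1/\Lambda$ and $\delta=32n\kappa^5e^{-\Lambda}(\|a\|_F^2+\|b\|_F^2)$. Then
\[
\nabla^2D^U(X|Y)[H,V]\le5\Lambda^2E_\alpha+\delta,\qquad E_\alpha\le2\nabla^2D^U(X|Y)[H,V]+\delta .
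\]
\end{itemize}
\end{theorem}

The form $E_\alpha$ is the Dirichlet form of a reversible quantum Markov semigroup, a matrix analogue of a graph Laplacian. The associated linear systems are generalized Lyapunov equations \cite{Dam08}. To solve them we adapt the repeated squaring method of Peng and Spielman \cite{PS14} for graph Laplacians, and we prove in full the version we need.

\section{Preliminaries}

\paragraph{Notation}
We write $\nabla^2f(w)[h]$ for the second derivative of $f$ at $w$ in the direction $h$, and identify quadratic forms with self-adjoint operators. The space $\CC^{n\times n}$ has the inner product $\langle K,M\rangle=\tr(K^*M)$, and $\cI$ is the identity operator on it. We write $\cM\approx_\eps\cT$ if $e^{-\eps}\cT\preceq\cM\preceq e^{\eps}\cT$. This relation is preserved by sums, congruences and inversion.

\paragraph{Lyapunov operators}
For Hermitian $G$ and $A$ define the self-adjoint operators
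\[
\cL_G(K)=GK+KG,\qquad \cC_A(K)=AKA .
\]
If $\sigma\succ0$, then $\cL_\sigma^{-1}(M)=\int_0^\infty e^{-s\sigma}Me^{-s\sigma}ds$. This map preserves positive semidefiniteness, and it costs $O(n^3)$ to apply in an eigenbasis of $\sigma$. Since $\cL_G=\cC_{I/2+G}-\cC_{I/2-G}$, for $G\succeq0$ we have the classical Cayley transformation
\begin{equation}\label{eq:cayley}
\cL_G-\sum_a\cC_{A_a}=\cC_R(\cI-\Phi)\cC_R,\qquad
\Phi=\cC_{R^{-1}(I/2-G)R^{-1}}+\sum_a\cC_{R^{-1}A_aR^{-1}},
\end{equation}
where $R=(I/2+G)^{1/2}$.

\paragraph{Integral formulas}
Let $\varphi_\gamma(p)=p^\gamma$. For $|\gamma|<1$ its second divided difference is
\begin{equation}\label{eq:dd}
\varphi_\gamma[p,q,r]=-\frac{\sin\pi\gamma}{\pi}\int_0^\infty\frac{\lambda^\gamma\,d\lambda}{(\lambda+p)(\lambda+q)(\lambda+r)} .
\end{equation}
For $0<c<1$ we have the Fourier transform \cite[\S3.981]{GR}
\begin{equation}\label{eq:fourier}
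\frac{\sinh c\theta}{\sinh\theta}=\frac12\int_{\mathbb R}\frac{\sin\pi c}{\cosh\pi t+\cos\pi c}\,e^{it\theta}\,dt .
\end{equation}
Let $d\mu(t)=dt/(2\cosh\pi t)$. The case $c=1/2$ reads $\int e^{it\theta}d\mu(t)=1/(2\cosh(\theta/2))$.

\paragraph{Dirichlet forms}
Fix $\sigma\succ0$. For Hermitian $A$ put
\[
G_A=\cL_\sigma^{-1}(A\sigma A),\qquad \cE_A=\cL_{G_A}-\cC_A ,
\]
so that $\cE_A(\sigma)=0$. For any matrix $A$ let $B_t(A)=\sigma^{1/2+it}A\sigma^{-1/2-it}$, and define a map $\partial_A$ from $\CC^{n\times n}$ to $\cH=L^2(\mu;\CC^{n\times n})$ by
\[
(\partial_AK)(t)=B_t(A)K-KB_t(A^*)^* .
\]
It is linear in $A$ and satisfies the Leibniz rule
\begin{equation}\label{eq:leibniz}
(\partial_{AA'}K)(t)=B_t(A)\,(\partial_{A'}K)(t)+(\partial_AK)(t)\,B_t(A'^*)^* .
\end{equation}
Identities like the following are known in the theory of quantum Markov semigroups \cite{Par05,CR25,VW26}.

\begin{lemma}\label{lem:sos}
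For Hermitian $A$ we have $G_A=\int B_t(A)^*B_t(A)\,d\mu(t)$ and $\cE_A=\partial_A^*\partial_A$. In particular $0\preceq\cE_A\preceq2\cL_{G_A}$.
\end{lemma}
\begin{proof}
Take $\sigma$ diagonal with entries $s_i$, and write $B=B_t(A)$. The $(i,j)$ entry of $B^*B$ is $(A\sigma A)_{ij}(s_is_j)^{-1/2}(s_i/s_j)^{it}$, which integrates to $(A\sigma A)_{ij}/(s_i+s_j)$. Next,
\[
\partial_A^*\partial_AK=\int\big(B^*BK+KB^*B-BKB-B^*KB^*\big)\,d\mu(t).
\]
Let $\Delta(K)=\sigma K\sigma^{-1}$ and $\zeta=1/2+it$. The map $K\mapsto BKB+B^*KB^*$ equals $\Delta^\zeta\cC_A\Delta^{-\zeta}+\Delta^{-\bar\zeta}\cC_A\Delta^{\bar\zeta}$. Between eigenvectors of $\Delta$ whose eigenvalues have ratio $e^\theta$, its matrix entry is that of $\cC_A$ times $2\cosh(\theta/2)e^{it\theta}$. This factor integrates to one, so $\partial_A^*\partial_A=\cE_A$. The last claim follows from $\|BK-KB^*\|_F^2\le2\|BK\|_F^2+2\|KB^*\|_F^2$.
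\end{proof}

\paragraph{Matrix concentration}
We use two inequalities from \cite{Tro12}. If $M_a$ are fixed $d_1\times d_2$ matrices, $\xi_a$ are independent uniform signs, and $v=\max\{\|\sum M_aM_a^*\|,\|\sum M_a^*M_a\|\}$, then
\begin{equation}\label{eq:rad}
\Pr\Big(\Big\|\sum_a\xi_aM_a\Big\|\ge s\Big)\le(d_1+d_2)e^{-s^2/(2v)} .
\end{equation}
If $S_a$ are independent centered Hermitian $d\times d$ matrices with $\|S_a\|\le r$ and $\|\sum\EE S_a^2\|\le v$, then
\begin{equation}\label{eq:bern}
\Pr\Big(\Big\|\sum_aS_a\Big\|\ge s\Big)\le2d\,e^{-s^2/(2v+2rs/3)} .
\end{equation}

\section{Proofs}

Theorem~\ref{thm:compare} is proved in Section~\ref{sec:hess}. Sections~\ref{sec:square} and~\ref{sec:solver} construct an approximate inverse for sums of Dirichlet forms, using two sampling lemmas proved in the appendices. Section~\ref{sec:assembly} combines these results to prove Theorems~\ref{thm:main} and~\ref{thm:other}, and Section~\ref{sec:ipm} proves Corollary~\ref{cor:ipm}.

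\subsection{The Hessians and proof of Theorem~\ref{thm:compare}}\label{sec:hess}

We work in eigenbases of $X$ and $Y$, with eigenvalues $x_i$ and $y_j$. Let $\rho_{ij}=\sqrt{x_i/y_j}$. To the direction $(a,b)$ we attach, for each pair $(i,j)$, the complex measure on $(0,\infty)$
\[
\mathfrak m_{ij}=\sum_la_{il}U_{lj}\,\delta_{\rho_{lj}}-\sum_lU_{il}b_{lj}\,\rho_{il}\,\delta_{\rho_{il}} ,
\]
where $\delta_u$ is the unit mass at $u$. Both sides of the comparison can be written in terms of these measures.

\begin{lemma}\label{lem:hess}
For $t>0$ and $\alpha\in(0,1]$ let
\[
S(t)=\sum_{i,j}\frac{t}{\rho_{ij}^2+t}\left|\int\frac{\rho_{ij}+u}{u^2+t}\,d\mathfrak m_{ij}(u)\right|^2,\qquad J_\alpha=\int_0^\infty t^{\alpha-1}S(t)\,dt .
\]
Then $\nabla^2D^U[H,V]=2J_1$, and $-\nabla^2Q^U_\alpha[H,V]=\frac{2\sin\pi\alpha}{\pi}J_\alpha$ for $\alpha<1$.
\end{lemma}
\begin{proof}
Let $h_t(X,Y)=\sum_{i,j}|U_{ij}|^2x_iy_j/(x_i+ty_j)$. The scalar integral formulas for the logarithm and for powers give
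\[
D^U=\int_0^\infty\Big(\frac{\tr(U^*XU)}{1+t}-h_t\Big)dt,\qquad Q_\alpha^U=\frac{\sin\pi\alpha}{\pi}\int_0^\infty t^{\alpha-1}h_t\,dt .
\]
The derivatives of the integrands have integrable bounds, locally uniformly in $(X,Y)$. So it is enough to show that $-\nabla^2h_t[H,V]=2S(t)$.

As in Kosaki's variational formula \cite{Kos86},
\[
t\,h_t(X,Y)=\min_Z\ \tr(Z^*XZ)+t\tr\big((U-Z)Y(U-Z)^*\big),
\]
with minimizer $Z_{ij}=U_{ij}\,ty_j/(x_i+ty_j)$. Replace $(X,Y,Z)$ by $(X+sH,Y+sV,Z+sZ')$. The coefficient of $s$ in the objective does not depend on $Z'$. The coefficient of $s^2$ is
\[
\sum_{i,j}(x_i+ty_j)|Z'_{ij}|^2+2\,\mathrm{Re}\,\langle Z',R\rangle,\qquad R=HZ-t(U-Z)V .
\]
Minimizing over $Z'$ gives $-t\nabla^2h_t[H,V]=2\sum_{i,j}|R_{ij}|^2/(x_i+ty_j)$. Now
\[
H_{il}=a_{il}\sqrt{y_j}\,(\rho_{ij}+\rho_{lj}),\qquad V_{lj}=b_{lj}\sqrt{y_j}\,(\rho_{ij}+\rho_{il})/\rho_{il},
\]
while $Z_{lj}=U_{lj}\,t/(\rho_{lj}^2+t)$ and $(U-Z)_{il}=U_{il}\,\rho_{il}^2/(\rho_{il}^2+t)$. Hence
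\[
R_{ij}=t\sqrt{y_j}\int\frac{\rho_{ij}+u}{u^2+t}\,d\mathfrak m_{ij}(u),
\]
and the claim follows.
\end{proof}

Let $\sigma=X^{1/2}\oplus Y^{1/2}$, $K=a\oplus b$ and $A=\left[\begin{smallmatrix}0&C\\C^*&0\end{smallmatrix}\right]$. Then $G_A=G_1\oplus G_2$, so
\begin{equation}\label{eq:EisE}
E_\alpha=\langle K,\cE_AK\rangle .
\end{equation}
The matrix $(\partial_AK)(t)$ is anti-Hermitian, with zero diagonal blocks. Since $C_{ij}=\rho_{ij}^{\alpha-1/2}U_{ij}$, the $(i,j)$ entry of its upper block is
\[
\sum_l\rho_{il}^{\alpha+it}U_{il}b_{lj}-\sum_la_{il}U_{lj}\rho_{lj}^{\alpha-1+it}=-\widehat{\mathfrak m}_{ij}(t),
\qquad\text{where }\ \widehat{\mathfrak m}(t)=\int u^{\alpha-1+it}d\mathfrak m(u).
\]
By Lemma~\ref{lem:sos},
\begin{equation}\label{eq:Emellin}
E_\alpha=2\sum_{i,j}\int|\widehat{\mathfrak m}_{ij}(t)|^2\,d\mu(t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
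(i) For a kernel $k$ write $k(\mathfrak m)=\iint k(u,v)\,d\mathfrak m(u)\,d\overline{\mathfrak m}(v)$. By Lemma~\ref{lem:hess} and \eqref{eq:dd},
\begin{equation}\label{eq:kernelsum}
-\nabla^2Q_\alpha^U[H,V]=2\sum_{i,j}k_{\rho_{ij}}(\mathfrak m_{ij}),\qquad
k_\rho(u,v)=-(\rho+u)(\rho+v)\,\varphi_\alpha[\rho^2,u^2,v^2].
\end{equation}
The obstacle to comparing this with \eqref{eq:Emellin} is that the kernel depends on $(i,j)$ through $\rho$. We remove it by showing that the dependence on $\rho$ is monotone.

Put $\gamma=2\alpha-1\in(-1,1)$. We claim that
\begin{equation}\label{eq:kernelid}
k_\rho(u,v)=k_0(u,v)-\rho\,\varphi_\gamma[\rho,u,v],\qquad k_0(u,v)=\frac{uv^\gamma-vu^\gamma}{u^2-v^2}.
\end{equation}
By continuity we may take $\rho,u,v$ distinct. Expand both divided differences in $-k_\rho-\rho\,\varphi_\gamma[\rho,u,v]$. The terms containing $\rho^{2\alpha}$ cancel, and the coefficient of $u^\gamma$ is
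\[
\frac{(\rho+v)u-\rho(u+v)}{(u-\rho)(u^2-v^2)}=\frac{v}{u^2-v^2}.
\]
The coefficient of $v^\gamma$ is obtained by exchanging $u$ and $v$. This proves \eqref{eq:kernelid}.

By \eqref{eq:dd} and \eqref{eq:kernelid},
\begin{equation}\label{eq:monotone}
k_\rho(\mathfrak m)=k_0(\mathfrak m)+\frac{\sin\pi\gamma}{\pi}\int_0^\infty\lambda^\gamma\,\frac{\rho}{\lambda+\rho}\left|\int\frac{d\mathfrak m(u)}{\lambda+u}\right|^2d\lambda .
\end{equation}
So $k_\rho(\mathfrak m)$ lies between $k_0(\mathfrak m)$ and its limit $k_\infty(\mathfrak m)$ as $\rho\to\infty$. The limiting kernel is
\[
k_\infty(u,v)=k_0(u,v)+\frac{u^\gamma-v^\gamma}{u-v}=\frac{u^{2\alpha}-v^{2\alpha}}{u^2-v^2}.
\]
With $\theta=\log(u/v)$, the two extreme kernels are
\[
k_0=(uv)^{\alpha-1}\frac{\sinh(1-\alpha)\theta}{\sinh\theta},\qquad
k_\infty=(uv)^{\alpha-1}\frac{\sinh\alpha\theta}{\sinh\theta}.
\]
By \eqref{eq:fourier}, $k_0(\mathfrak m)$ and $k_\infty(\mathfrak m)$ are the two numbers
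\[
\frac{\sin\pi\alpha}{2}\int\frac{|\widehat{\mathfrak m}(t)|^2}{\cosh\pi t\mp\cos\pi\alpha}\,dt .
\]
Both denominators lie between $(1-\cos\pi\beta)\cosh\pi t$ and $(1+\cos\pi\beta)\cosh\pi t$. Together with \eqref{eq:Emellin} and \eqref{eq:kernelsum}, this gives
\begin{equation}\label{eq:sandwich}
\frac{\sin\pi\beta}{1+\cos\pi\beta}\,E_\alpha\le-\nabla^2Q_\alpha^U[H,V]\le\frac{\sin\pi\beta}{1-\cos\pi\beta}\,E_\alpha ,
\end{equation}
which is (i).

(ii) Here $\beta=1/\Lambda$ and $1-\cos\pi\beta\ge2/\Lambda^2$. Lemma~\ref{lem:hess} and \eqref{eq:sandwich} give
\begin{equation}\label{eq:Jalpha}
\tfrac\pi2E_\alpha\le2J_\alpha\le\tfrac\pi2\Lambda^2E_\alpha .
\end{equation}
It remains to compare $J_\alpha$ with $J_1$. All the $\rho_{ij}$ lie in $[\kappa^{-1/2},\kappa^{1/2}]$, and the rows and columns of $U$ have norm at most one. By Cauchy--Schwarz, the squares of the total variations of the $\mathfrak m_{ij}$ sum to at most $2n\kappa\|K\|_F^2$. Therefore
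\[
S(t)\le8n\kappa^5\min\{t,t^{-2}\}\,\|K\|_F^2 .
\]
The complement of $[e^{-\Lambda},e^{\Lambda}]$ thus contributes at most $\delta/2$ to each of $J_\alpha$ and $J_1$. On that interval $t^{\alpha-1}\in[1/e,e]$. Hence $2J_1\le2eJ_\alpha+\delta$ and $2J_\alpha\le2eJ_1+\delta$. Now use \eqref{eq:Jalpha}, with $e\pi/2\le5$ and $2e/\pi\le2$.
\end{proof}

\subsection{Sparsifying the square of a completely positive map}\label{sec:square}

Squaring $\Phi$ nearly doubles the spectral gap of $\cI-\Phi$, but it also squares the number of terms. We show that $\tO(n)$ random terms can replace them. The key estimate is the following. Its obvious version has the number of terms $k$ in place of $2n$.

\begin{lemma}\label{lem:row}
Let $A_1,\dots,A_k$ be Hermitian, and let $\cT\succ0$ satisfy $\sum_a\cE_{A_a}\preceq\cT$. Then $\big\|\sum_a\partial_{A_a}\cT^{-1}\partial_{A_a}^*\big\|\le2n$.
\end{lemma}
\begin{proof}
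Write $\partial_a=\partial_{A_a}$, and let $e_l$ be an orthonormal basis with $\sigma e_l=s_le_l$. Split $Z\in\cH$ into the orthogonal pieces $Z_l(t)=e_le_l^*Z(t)$. Then
\[
\partial_a^*Z_l=\int s_l^{1/2-it}\sigma^{-1/2+it}(A_ae_l)\,e_l^*Z(t)\,d\mu(t)-e_l\int e_l^*Z(t)B_t(A_a)\,d\mu(t).
\]
For fixed $l$, the first term is a fixed linear function of the vector $A_ae_l\in\CC^n$. The second is $e_l$ times a row vector. So the $k$ matrices $\partial_a^*Z_l$ span a space of dimension at most $2n$.

Let $\Pi^l$ be the orthogonal projector of $\CC^k$ onto the orthogonal complement of the space of linear relations among these matrices. It has rank at most $2n$, and $\partial_a^*Z_l=\sum_b\Pi^l_{ba}\partial_b^*Z_l$. With $Z_{ab}=\sum_l\Pi^l_{ba}Z_l$ we get $\partial_a^*Z=\sum_b\partial_b^*Z_{ab}$.

By hypothesis, the map $(Z'_b)_b\mapsto\cT^{-1/2}\sum_b\partial_b^*Z'_b$ is a contraction. Therefore
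\[
\sum_a\|\cT^{-1/2}\partial_a^*Z\|^2\le\sum_{a,b}\|Z_{ab}\|^2=\sum_l\|\Pi^l\|_F^2\,\|Z_l\|^2\le2n\|Z\|^2 .\qedhere
\]
\end{proof}

A general random combination of $k^2$ products is too expensive to compute. We use signs of product form, for which we need the next lemma. It is proved in Appendix~\ref{app:chaos}.

\begin{lemma}\label{lem:chaos}
Let $F_{ab}$, $1\le a,b\le k$, be linear maps from a space of dimension at most $n^2$ to a Hilbert space. Suppose that $\|\sum F_{ab}^*F_{ab}\|\le1$ and $\|\sum F_{ab}F_{ab}^*\|\le36n$, and that the block matrices $(F_{ab})_{a,b}$ and $(F_{ab})_{b,a}$ have norm at most $6\sqrt n$. Let $F_1,\dots,F_r$ be independent copies of $\sum\xi_a\xi_b'F_{ab}$, where $\xi_a,\xi_b'$ are independent uniform signs. For a suitable $r=O(n\eps^{-2}\log^3(nk/(\eps\eta)))$, with probability at least $1-\eta$,
\[
\Big\|\frac1r\sum_sF_s^*F_s-\sum_{a,b}F_{ab}^*F_{ab}\Big\|\le\eps .
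\]
\end{lemma}

\begin{definition}
Let $\Phi=\sum_{a=1}^k\cC_{A_a}$ with $A_a$ Hermitian, and let $\sigma\succ0$. The pair $(\Phi,\sigma)$ is \emph{admissible} if $\Phi(\sigma)\preceq\sigma$ and $-\frac12\cI\preceq\Phi\prec\cI$. Its \emph{gap} is the smallest eigenvalue of $\cI-\Phi$.
\end{definition}

For an admissible pair, $N=\cL_\sigma^{-1}(\sigma-\Phi(\sigma))$ is positive semidefinite, and $N+\sum_aG_{A_a}=I/2$. Thus
\begin{equation}\label{eq:decomp}
\cI-\Phi=\cL_N+\sum_a\cE_{A_a}.
\end{equation}
Moreover, for every $t$,
\begin{equation}\label{eq:Bbounds}
\sum_aB_t(A_a)^*B_t(A_a)\preceq I,\qquad \sum_aB_t(A_a)B_t(A_a)^*\preceq nI .
\end{equation}
The first inequality is a congruence of $\Phi(\sigma)\preceq\sigma$. The second follows from the first by taking traces.

\begin{proposition}\label{prop:square}
Let $(\Phi,\sigma)$ be admissible, with $k$ terms and gap $\lambda$, and let $\eps\le1/20$. In $O((k+r)n^3+rkn^2)$ operations, where $r=O(n\eps^{-2}\log^3(nk/(\eps\eta)))$, one can compute a matrix $R\succ0$ and a map $\Phi'$ with $r+1$ terms such that, with probability at least $1-\eta$,
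\[
R^2\approx_\eps I,\qquad \cC_R(\cI-\Phi')\cC_R\approx_\eps\cI-\Phi^2,
\]
and $(\Phi',R\sigma R)$ is admissible with gap at least $\frac32\min\{\lambda,\frac14\}$.
\end{proposition}
\begin{proof}
Let $\omega=(1+i)/2$ and $A_{ab}=\omega A_aA_b+\bar\omega A_bA_a$. These matrices are Hermitian. Since $|\omega|^2=1/2$ and $\omega^2+\bar\omega^2=0$, we have $\Phi^2=\sum_{a,b}\cC_{A_{ab}}$. The pair $(\Phi^2,\sigma)$ is admissible. So \eqref{eq:decomp} gives
\[
\cI-\Phi^2=\cL_N+\sum_{a,b}\cE_{A_{ab}},\qquad N=\cL_\sigma^{-1}(\sigma-\Phi^2(\sigma)).
\]
Draw $r$ independent copies $\tilde A_s$ of
\[
\sum_{a,b}\xi_a\xi_b'A_{ab}=\omega\Gamma\Gamma'+\bar\omega\Gamma'\Gamma,\qquad \Gamma=\sum_a\xi_aA_a,\quad\Gamma'=\sum_b\xi_b'A_b .
\]
Each copy costs $O(kn^2+n^3)$. Set
\[
G=N+\frac1r\sum_sG_{\tilde A_s},\qquad \cM=\cL_N+\frac1r\sum_s\cE_{\tilde A_s}=\cL_G-\frac1r\sum_s\cC_{\tilde A_s},
\]
and use \eqref{eq:cayley} to write $\cM=\cC_R(\cI-\Phi')\cC_R$.

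\emph{Concentration of $\cM$.} Let $\cW=(\cI-\Phi^2)^{-1/2}$ and $F_{ab}=\partial_{A_{ab}}\cW$. We check the hypotheses of Lemma~\ref{lem:chaos}. We have $\sum F_{ab}^*F_{ab}\preceq\cI$, and $\|\sum F_{ab}F_{ab}^*\|\le2n$ by Lemma~\ref{lem:row}.

For the block matrices put $T_a=\partial_{A_a}\cW$. Since $\cI-\Phi\preceq2(\cI-\Phi^2)$, equation \eqref{eq:decomp} and Lemma~\ref{lem:row} give
\[
\Big\|\sum_aT_a^*T_a\Big\|\le2,\qquad\Big\|\sum_aT_aT_a^*\Big\|\le4n .
\]
Let $P_a$ be the operator on $\cH$ of left multiplication by $B_t(A_a)$, and $P_a'$ that of right multiplication by $B_t(A_a)^*$. By \eqref{eq:Bbounds}, $\|\sum P_a^*P_a\|\le1$ and $\|\sum P_aP_a^*\|\le n$, and the same holds for the $P_a'$.

The block matrix $(P_aT_b)_{a,b}$ is a column times a row, so its norm is at most $2\sqrt n$. For the other arrangement,
\[
\sum_b\Big\|\sum_aP_aT_bK_a\Big\|^2\le n\sum_{a,b}\|T_bK_a\|^2\le2n\sum_a\|K_a\|^2 .
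\]
By \eqref{eq:leibniz}, $\partial_{A_aA_b}\cW=P_aT_b+P_b'T_a$. So $F_{ab}$ is a combination of four such products, with coefficients of modulus $1/\sqrt2$. Both of its block matrices therefore have norm at most $4\sqrt{2n}\le6\sqrt n$. Lemma~\ref{lem:chaos}, with accuracy $\eps/2$, gives $\cM\approx_\eps\cI-\Phi^2$.

\emph{Concentration of $G$.} Now let $F_{ab}$ send $v\in\CC^n$ to the function $t\mapsto B_t(A_{ab})v$, and let $T_a$ send $v$ to $t\mapsto B_t(A_a)v$. By Lemma~\ref{lem:sos}, both $\sum F_{ab}^*F_{ab}$ and $\sum T_a^*T_a$ are at most $I/2$. Taking traces bounds $\|\sum F_{ab}F_{ab}^*\|$ and $\|\sum T_aT_a^*\|$ by $n/2$. We have $F_{ab}=\omega P_aT_b+\bar\omega P_bT_a$, so the block matrices are bounded as before. Lemma~\ref{lem:chaos} gives $\|G-I/2\|\le\eps/2$, and hence $R^2=I/2+G\approx_\eps I$.

\emph{Admissibility.} We have $(\cI-\Phi')(R\sigma R)=\cC_R^{-1}\cM(\sigma)=\cC_R^{-1}(\sigma-\Phi^2(\sigma))\succeq0$. The eigenvalues of $\cI-\Phi^2$ lie in $[\frac74\min\{\lambda,\frac14\},1]$. Those of $\cI-\Phi'$ are within a factor $e^{3\eps}\le7/6$ of them. This gives $\Phi'\succeq-\frac12\cI$ and the bound on the gap.
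\end{proof}

\subsection{Inverting a sum of Dirichlet forms}\label{sec:solver}

A map with $\tO(n)$ terms costs $\tO(n^4)$ to apply. A second round of sampling, analyzed in Appendix~\ref{app:rows}, lowers this to $\tO(n^3)$.

\begin{lemma}\label{lem:rows}
Let $(\Phi,\sigma)$ be admissible, with $\tO(n)$ terms, gap at least $1/\kappa$, and $\cond(\sigma)\le\kappa$. Let $\eps\le1/20$. Suppose we can apply, in $\tO(n^4)$ operations, a map $\cZ\approx_{O(1)}(\cI-\Phi)^{-1}$. Then in $\tO(n^4)$ operations we can construct a self-adjoint $\hat\Phi$ such that, with probability at least $1-\eta$, we have $\cI-\hat\Phi\approx_\eps\cI-\Phi$ and $\hat\Phi$ can be applied in $\tO(n^3\eps^{-2})$ operations.
\end{lemma}

\begin{proposition}\label{prop:solver}
Let $\sigma,N\succ0$ commute, and let $\cT=\cL_N+\sum_{a=1}^k\cE_{A_a}$ with $k\le n$. Put $G=N+\sum_aG_{A_a}$, and suppose $\cond(\sigma)\le\kappa$ and $\|G\|\le\kappa\lambda_{\min}(N)$. In $\tO(n^4)$ operations one can construct a map $\cZ$ such that, with probability at least $1-\eta$, we have $\cZ\approx_{O(1)}\cT^{-1}$ and $\cZ$ can be applied in $\tO(n^3)$ operations.
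\end{proposition}
\begin{proof}
Scale $\cT$ so that $\|G\|=1/16$. Lemma~\ref{lem:sos} then gives $\cI/(8\kappa)\preceq\cT\preceq\cI/4$. Use \eqref{eq:cayley} to write $\cT=\cC_R(\cI-\Phi_0)\cC_R$. Since $I/2\preceq R^2\preceq I$ and $\cT(\sigma)=2N\sigma\succ0$, the pair $(\Phi_0,R\sigma R)$ is admissible, with gap at least $1/(8\kappa)$.

Apply Proposition~\ref{prop:square} $J=O(\log 2\kappa)$ times with $\eps=1/(20J)$. Each randomized step below is given failure probability $\eta/(2J)$. We obtain admissible pairs $(\Phi_j,\sigma_j)$ with $\tO(n)$ terms, and matrices $R_j$, such that
\[
\cC_{R_j}(\cI-\Phi_{j+1})\cC_{R_j}\approx_\eps\cI-\Phi_j^2,\qquad \tfrac14\cI\preceq\cI-\Phi_J\preceq\tfrac32\cI .
\]
All gaps are at least $1/(8\kappa)$, and $\cond(\sigma_j)=O(\kappa)$. The cost is $\tO(n^4)$.

Suppose that $\hat\Phi_j$ are self-adjoint maps with $\cI-\hat\Phi_j\approx_\eps\cI-\Phi_j$. Following \cite{PS14}, define $\cZ_J=\cI$ and
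\begin{equation}\label{eq:chain}
\cZ_j=\tfrac12\Big[\cI+(\cI+\hat\Phi_j)\,\cC_{R_j}^{-1}\cZ_{j+1}\cC_{R_j}^{-1}\,(\cI+\hat\Phi_j)\Big].
\end{equation}
Since $-\frac12\cI\preceq\Phi_j\prec\cI$, we also have $\cI+\hat\Phi_j\approx_{4\eps}\cI+\Phi_j$. For $|x|<1$,
\[
\frac1{1-x^2}=\frac12\Big(\frac1{1-x}+\frac1{1+x}\Big),\qquad \frac1{1-x}=\frac12\Big(1+\frac{(1+x)^2}{1-x^2}\Big).
\]
The first identity shows that $\cI-\hat\Phi_j^2\approx_{4\eps}\cI-\Phi_j^2$. The second then shows that $\cZ_{j+1}\approx_\theta(\cI-\Phi_{j+1})^{-1}$ implies $\cZ_j\approx_{\theta+6\eps}(\cI-\Phi_j)^{-1}$. Hence $\cZ_j\approx_2(\cI-\Phi_j)^{-1}$ for every $j$.

Use \eqref{eq:chain} first with $\hat\Phi_j=\Phi_j$. The recursion makes one call at each level, so each $\cZ_j$ costs $\tO(n^4)$ to apply. These maps are the input required by Lemma~\ref{lem:rows}. Now use \eqref{eq:chain} again, with the maps $\hat\Phi_j$ produced by that lemma. The new $\cZ_0$ costs $\tO(n^3)$ to apply, and we take $\cZ=\cC_R^{-1}\cZ_0\cC_R^{-1}$.
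\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:other}}\label{sec:assembly}

The change of variables in Theorem~\ref{thm:compare} treats each matrix argument separately, and it depends on neither $U$ nor $\alpha$. So the comparison can be added over several terms.

\begin{proposition}\label{prop:network}
Let $X_1,\dots,X_p\succ0$ have total order $n$. Let $f$ be a sum of at most $n$ terms $D^U(X_i|X_j)$ or $-Q^U_\alpha(X_i|X_j)$, where $i\ne j$, $\|U\|\le1$ and $\alpha\in(0,1)$ is fixed. Suppose the eigenvalues of the $X_i$ and the numbers $\tau_i$ lie in $[1/\kappa,1]$, and let
\[
q(H_1,\dots,H_p)=\nabla^2f[H_1,\dots,H_p]+\sum_i\tau_i\|X_i^{-1/2}H_iX_i^{-1/2}\|_F^2 .
\]
In $\tO(n^4)$ operations one can construct a map $\cZ$ such that, with probability at least $1-\eta$, we have $c^{-1}q^{-1}\preceq\cZ\preceq q^{-1}$ with $c=O(\log^2(n\kappa))$, and $\cZ$ can be applied in $\tO(n^3)$ operations.
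\end{proposition}
\begin{proof}
Put $\sigma=\bigoplus X_i^{1/2}$ and $N=\bigoplus\tau_iX_i^{-1}$, and write $\bigoplus H_i=\cL_\sigma(K)$. Take $\Lambda=\log(32n^2\kappa^6)$. For each term $e$ of $f$, let $A_e$ be the Hermitian matrix whose only nonzero blocks are the matrix $C$ of Theorem~\ref{thm:compare} in position $(i,j)$ and $C^*$ in position $(j,i)$. Let $\cT=\cL_N+\sum_e\cE_{A_e}$.

For positive $x,x'$, the number $(x^{-1/2}+x'^{-1/2})^2$ lies between $1/x+1/x'$ and twice this value. So the second summand of $q$ lies between $\langle K,\cL_NK\rangle$ and $2\langle K,\cL_NK\rangle$. By the choice of $\Lambda$, the errors $\delta$ in Theorem~\ref{thm:compare}(ii) sum to at most $\|K\|_F^2/\kappa\le\langle K,\cL_NK\rangle$. Theorem~\ref{thm:compare} and \eqref{eq:EisE} now give
\begin{equation}\label{eq:qT}
c_1\langle K,\cT K\rangle\le q\le c_2\Lambda^2\langle K,\cT K\rangle ,
\end{equation}
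where $c_1,c_2>0$ depend only on $\alpha$.

Proposition~\ref{prop:solver} applies to $\cT$, with $\kappa$ replaced by a polynomial in $n\kappa$. The Hermitian block-diagonal matrices form a real subspace that is invariant under $\cT$. So the compression of the approximate inverse to this subspace approximates the inverse of the restriction of $\cT$. Multiplying on both sides by $\cL_\sigma$ and rescaling gives $\cZ$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:other}]
By homogeneity we may assume that the numerator in \eqref{eq:kappa} equals one. After changing the sign of $z$ in Theorem~\ref{thm:other}(i), each barrier has the form $-\log(z-f(x))+g(x)$, where $g$ is a sum of negative log-determinants. Its second derivative in the direction $(h,\zeta)$ is
\[
\tau^{-2}\big(\zeta-\nabla f(x)[h]\big)^2+\tau^{-1}q_0(h),\qquad q_0=\nabla^2f(x)+\tau\nabla^2g(x).
\]
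The substitution $\zeta\mapsto\zeta-\nabla f(x)[h]$ makes this block diagonal, so it suffices to approximate $q_0^{-1}$.

In all three cases $q_0$ can be applied exactly in $O(n^3)$ operations. Indeed, by the Daleckii--Krein formulas \cite[Ch.~V]{Bha97}, the first two derivatives of a matrix function are given in an eigenbasis by sums over pairs and triples of eigenvalues.

Suppose we have $\cZ_0$ with $c^{-1}q_0^{-1}\preceq\cZ_0\preceq q_0^{-1}$. Then $\sum_{j<J}(\cI-\cZ_0q_0)^j\cZ_0$ is self-adjoint and lies between $(1-e^{-J/c})q_0^{-1}$ and $q_0^{-1}$. Taking $J=\lceil c\log(1/\eps)\rceil$ completes the proof, provided $\cZ_0$ has the stated costs and $c$ is polylogarithmic. For Theorem~\ref{thm:main} and Theorem~\ref{thm:other}(i), such a $\cZ_0$ is given by Proposition~\ref{prop:network} with $p=2$.

For Theorem~\ref{thm:other}(ii), write elements of the subalgebra as $Y=\sum_{j,l}\iota_{jl}Y_j\iota_{jl}^*$. Here $\iota_{jl}$, $1\le l\le d_j$, are the isometries onto the $d_j$ copies of $\CC^{n_j}$. Since $\log Y$ also lies in the subalgebra,
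\[
\tilde f(X,Y):=\sum_{j,l}D^{W^*\iota_{jl}}(X|Y_j)=D(WXW^*|Y)=f(X)+D\big(\cP(WXW^*)\,\big|\,Y\big).
\]
The last term is convex, and it vanishes on the subspace $Y=\cP(WXW^*)$. So at a point of this subspace $\nabla^2\tilde f[H,V]\ge\nabla^2f[H]$, with equality for $V=\cP(WHW^*)$.

Let $q$ be the form of Proposition~\ref{prop:network} for $\tilde f$, with weight $\tau$ on $X$ and weight $\tau/n$ on each $Y_j$. Put $s=\|X^{-1/2}HX^{-1/2}\|_F$, so that $-sX\preceq H\preceq sX$. For $V=\cP(WHW^*)$ this implies $-sY\preceq V\preceq sY$, and hence $\sum_j\|Y_j^{-1/2}V_jY_j^{-1/2}\|_F^2\le ns^2$. Therefore
\[
q_0(H)\le\min_Vq(H,V)\le2q_0(H).
\]
The inverse of the form in the middle is the $(H,H)$ block of $q^{-1}$. We take for $\cZ_0$ the corresponding block of the map from Proposition~\ref{prop:network}.
\end{proof}

\begin{remark}\label{rem:fixedX}
Setting $H=0$ in \eqref{eq:qT} shows that the $Y$-block of $q_0$ for the barrier \eqref{eq:F} is within a factor $O(\log^2(n\kappa))$ of $2\tr\big((G_2+\tau Y^{-1})b^2\big)$. This is a single Lyapunov operator. So when $X$ is fixed, the inverse Hessian can be applied deterministically in $\tO(n^3)$ operations, with no further setup. This is also the block that remains to be inverted in the heuristic of \cite{KT23}.
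\end{remark}

\subsection{Proof of Corollary~\ref{cor:ipm}}\label{sec:ipm}

We use standard facts about self-concordant barriers \cite[Ch.~5]{Nes18}. Let $\nu=2n+1$. At each iteration we multiply $t$ by $1+1/(20\sqrt\nu)$, which raises the Newton decrement from at most $1/10$ to at most $0.16$. An exact Newton step would lower it to at most $0.04$. We take instead the step
\[
d=-\big(\cZ-\cZ\cA^*(\cA\cZ\cA^*)^{-1}\cA\cZ\big)\big(tc+\nabla F(w)\big),
\]
where $\cZ$ is given by Theorem~\ref{thm:main} with a small absolute accuracy $\eps_0$. This is the Newton step for the Hessian $\cZ^{-1}$. It satisfies $\cA d=0$ exactly, and it differs from the true Newton step by $O(\eps_0)$ in the local norm. So the decrement returns to at most $1/10$, and the usual iteration bound holds.

Computing $d$ takes one setup, $m+1$ applications of $\cZ$, and $O(m^2n^2+m^3)$ further operations. Since $m\le2n^2+1$, the last term is absorbed.

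It remains to bound $\kappa$ along the iterates. Let $w(t)$ be the central path and $s(t)=-\nabla F(w(t))/t$. We have $\langle w(t),s(t)\rangle=\nu/t$ and $\langle w(t)-w(t'),s(t)-s(t')\rangle=0$. Both cross terms are nonnegative, so
\[
\langle w(t'),-\nabla F(w(t))\rangle\le\nu(1+t/t').
\]
The left side bounds the local norm of $w(t')\in\cK$ at $w(t)$. The Dikin ellipsoid lies in $\cK$, and hence
\[
\nu(1+t/t')\,w(t)-w(t')\in\cK\qquad\text{for all }t,t'>0 .
\]
Each iterate is within local distance $1/9$ of its central point, so the two are within a constant factor in the order defined by $\cK$. The matrices $X,Y$ are monotone in this order. So is the slack $\tau$, because it is concave, homogeneous and nonnegative on $\cK$. It follows that $\kappa(w)=O(\nu^2t/t_0)\,\kappa(w_0)$ at the iterate with parameter $t$. The method stops once $t\ge2\nu/\eps$. A union bound over the iterations finishes the proof. \qed

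\section{Discussion}

We close with the limits of these results and the questions they leave open.

\paragraph{The number of constraints}
For $m<n$ the setup cost dominates, and our bound exceeds that of semidefinite programming by a factor $n/m$. The extra factor comes from the number of terms in Proposition~\ref{prop:square}, and we have not removed it. For $m$ of order $n^2$ the dense Schur complement already costs $n^6$, as it does for semidefinite programs. In that case constraints should be built into the cone, as in Theorem~\ref{thm:other}(ii) and Remark~\ref{rem:fixedX}.

\paragraph{Other divergences}
The barriers of \cite{FS23} also cover $Q_\alpha^I$ for $\alpha\in[-1,0)\cup(1,2]$, and the operator relative entropy. Our comparison does not reach these cases. For $|2\alpha-1|\ge1$, the integral in \eqref{eq:monotone} need not stay bounded as $\rho\to\infty$, or need not converge. We do not know whether Theorem~\ref{thm:main} holds for these cones.

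\paragraph{Numerical behavior}
Our analysis is in exact arithmetic, the logarithmic factors are not optimized, and we report no experiments. Theorem~\ref{thm:compare} can be used without the randomized solver. It replaces the Hessian by an explicit operator built from three matrices, to which existing methods for generalized Lyapunov equations \cite{Dam08} apply. It would be useful to test this in an interior-point code.

\appendix

\section{Concentration for products of signs}\label{app:chaos}

\begin{proof}[Proof of Lemma~\ref{lem:chaos}]
We apply \eqref{eq:rad} twice, as in the iterated Khintchine inequality of Haagerup and Pisier \cite{HP93}. The ranges of the $F_{ab}$ span a space of dimension at most $k^2n^2$. So all the matrices below have dimensions polynomial in $nk$. Fix $\eta'\in(0,1/2)$ and let $L=\log(nk/\eta')$.

Put $M_a=\sum_b\xi_b'F_{ab}$. The block column with entries $M_a$ is a series in the signs $\xi'_b$. Its two variances in \eqref{eq:rad} are $\|\sum F_{ab}^*F_{ab}\|$ and the squared norm of $(F_{ab})_{a,b}$. For the block row with entries $M_a$, they are $\|\sum F_{ab}F_{ab}^*\|$ and the squared norm of $(F_{ab})_{b,a}$. All four are at most $36n$. So with probability at least $1-\eta'/2$,
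\[
\max\Big\{\Big\|\sum_aM_a^*M_a\Big\|,\Big\|\sum_aM_aM_a^*\Big\|\Big\}=O(nL).
\]
Now condition on $\xi'$ and apply \eqref{eq:rad} to $F=\sum_a\xi_aM_a$. With probability at least $1-\eta'$ overall, $\|F\|^2\le\varrho$, where $\varrho=O(nL^2)$.

The products $\xi_a\xi_b'$ are orthonormal, so $\EE F^*F=\sum F_{ab}^*F_{ab}$. By Cauchy--Schwarz, $\|F\|^2\le k^2$ always. Let $S=F^*F$ if $\|F\|^2\le\varrho$, and $S=0$ otherwise. Then
\[
\|\EE S-\EE F^*F\|\le k^2\eta',\qquad \|\EE S^2\|\le\varrho .
\]
Choose $\eta'=\min\{\eps/(2k^2),\eta/(2r)\}$. With probability at least $1-\eta/2$, none of the $r$ samples is truncated. By \eqref{eq:bern}, the mean of $r$ copies of $S$ is within $\eps/2$ of $\EE S$ with probability at least $1-\eta/2$, once $r$ exceeds a constant times $\varrho\,\eps^{-2}\log(n/\eta)$. The stated value of $r$ satisfies this.
\end{proof}

\section{Sampling entries of the gradient}\label{app:rows}

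\begin{proof}[Proof of Lemma~\ref{lem:rows}]
We write $\cI-\Phi$ as a finite sum of squares of sparse linear forms. We then sample these forms by leverage scores, following Spielman and Srivastava \cite{SS11}. We work in an eigenbasis of $\sigma$.

\emph{Quadrature.} By \eqref{eq:Bbounds}, the entries of $B_t(A_a)$ have modulus at most one. So the function $t\mapsto\|(\partial_{A_a}K)(t)\|_F^2$ is a combination of exponentials $e^{it\theta}$ with $|\theta|\le2\log\kappa$, whose coefficients have total modulus at most $4n^2\|K\|_F^2$. Poisson summation gives
\[
\sum_{l\in\mathbb Z}\frac{h\,e^{ilh\theta}}{2\cosh\pi lh}=\sum_{p\in\mathbb Z}\frac1{2\cosh(\theta/2+\pi p/h)} .
\]
The term $p=0$ is $\int e^{it\theta}d\mu(t)$. For $h\le1$, the other terms sum to $O(\kappa e^{-\pi/h})$, and dropping the nodes with $|lh|>T$ changes the left side by $O(e^{-\pi T})$. Take $1/h$ and $T$ to be large multiples of $\log(nk\kappa/\eps)$, where $k$ is the number of terms of $\Phi$. Replacing $\mu$ by this rule in \eqref{eq:decomp} then changes the operator by at most $\eps/(4\kappa)$ in norm. Since the gap is at least $1/\kappa$, we obtain
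\[
\cM=\cL_N+\sum_\iota f_\iota f_\iota^*\ \approx_{\eps/2}\ \cI-\Phi .
\]
The index $\iota=(a,l,i,j)$ takes $\tO(n^3)$ values, and $\langle f_\iota,K\rangle$ is a positive multiple of the $(i,j)$ entry of $(\partial_{A_a}K)(lh)$. Each $f_\iota$ has at most $2n$ nonzero entries. They can be read from the matrices $B_{lh}(A_a)$, which we store.

\emph{Leverage scores.} The numbers $\ell_\iota=\langle f_\iota,\cM^{-1}f_\iota\rangle$ sum to at most $n^2$. Write $\cM=\cD^*\cD$, where
\[
\cD K=\big((\langle f_\iota,K\rangle)_\iota,\ N^{1/2}K,\ KN^{1/2}\big).
\]
Both $\cD$ and $\cD^*$ can be applied with $\tO(n)$ matrix multiplications. Let $g$ be a standard complex Gaussian vector. The coordinate of $\cD\cZ\cD^*g$ with index $\iota$ is Gaussian with variance $\langle f_\iota,\cZ\cM\cZ f_\iota\rangle$, which is within a constant factor of $\ell_\iota$. Average its squared modulus over $O(\log(nk\kappa/(\eps\eta)))$ independent vectors $g$, and rescale by a constant. With probability at least $1-\eta/3$ this gives estimates $\ell_\iota\le\tilde\ell_\iota\le O(\ell_\iota)$ for all $\iota$. The cost is $\tO(n^4)$.

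\emph{Sampling.} Keep each $\iota$ independently with probability $p_\iota=\min\{1,c\,\eps^{-2}\log(n/\eta)\,\tilde\ell_\iota\}$, where $c$ is a large constant. Define $\hat\Phi$ by
\[
\cI-\hat\Phi=\cL_N+\sum_{\iota\text{ kept}}p_\iota^{-1}f_\iota f_\iota^* .
\]
The operator $\cM^{-1/2}(\cI-\hat\Phi-\cM)\cM^{-1/2}$ is a sum of independent centered terms. The norm of each term, and the total variance, are at most $\eps^2/(c\log(n/\eta))$. By \eqref{eq:bern}, $\cI-\hat\Phi\approx_{\eps/2}\cM$ with probability at least $1-\eta/3$.

By the scalar Chernoff bound, with probability at least $1-\eta/3$ only $\tO(n^2\eps^{-2})$ indices are kept. Each costs $O(n)$ operations to apply, and $\cL_N$ costs $O(n^3)$.
\end{proof}

\end{document}
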